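\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}[1]{Q^{(#1)}}
\newcommand{\B}{\mathcal{B}_s}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \textit{#2}}

\title{\bf The Pohozaev identity for the Spectral Fractional Laplacian in arbitrary bounded open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Pohozaev identity for the Spectral Fractional Laplacian (SFL) in every bounded open set, under optimal Sobolev regularity of the function. We then determine the sign of the Pohozaev form: it is non-negative if and only if the set is star-shaped up to zero capacity. In that case it is positive definite, and it obeys a lower bound of sharp exponential order whose constant depends only on $s$. As an application, the critical equation $(-\Delta|_\Omega)^su=|u|^{4s/(N-2s)}u$ has no non-trivial finite-energy solution, of any sign, in any bounded star-shaped open set.
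\end{abstract}

\section{Introduction}

A Pohozaev identity converts the scaling of an operator into a boundary term whose sign reflects the geometry of the domain. The prototype, for the Laplacian, is in \cite{Poh}. Its counterpart for the Restricted Fractional Laplacian (RFL) was found by Ros-Oton and Serra \cite{RS14}.

For the Spectral Fractional Laplacian (SFL) in $C^{1,1}$ domains, Barrios-Cubas, Bonforte, Gonz\'alez and Torres-Latorre \cite{BBGT} factored the Pohozaev form as a Schur product. They deduced that it is positive semidefinite whenever the classical form is. Ortega \cite{Ort} then expressed the boundary term through Dirichlet resolvents, in $C^2$ domains.

These results raise three questions. How much regularity do the domain and the function need? Is star-shapedness necessary for the form to have a sign? Is the form strictly positive, as the critical exponent requires, and by how much? This paper answers all three.

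\medskip
{\footnotesize
\noindent\textbf{Mathematics Subject Classification (2020):} 35R11, 35J61, 35B33.

\noindent\textbf{Key words and phrases:} Pohozaev identity; Spectral Fractional Laplacian; star-shaped sets; critical exponent.\par}

\subsection{Main results}

Throughout, $N\ge1$, $s\in(0,1)$, and $\Omega$ is a non-empty open subset of $B_L=\{x\in\R^N:|x|<L\}$. Functions on $\Omega$ are real-valued and extended by zero. Let $A=-\Delta|_\Omega$ be the Dirichlet Laplacian, defined by its form on $H^1_0(\Omega)$. Let $\{\varphi_k\}$ be an orthonormal basis of eigenfunctions with eigenvalues $\lambda_k$, and write $\hat u_k=\la u,\varphi_k\ra$. The SFL is $A^su=\sum_k\lambda_k^s\hat u_k\varphi_k$. For $\sigma\in\R$, let $\HH^\sigma$ be the Hilbert space with
\[
\la u,v\ra_\sigma=\sum_k\lambda_k^\sigma\hat u_k\hat v_k,\qquad \|u\|_\sigma^2=\la u,u\ra_\sigma .
\]
Thus $\HH^0=L^2(\Omega)$, $\HH^1=H^1_0(\Omega)$ and $\HH^2=\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\}$. We also set
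\[
R_t=(t+A)^{-1},\qquad c_s=\frac{\sin\pi s}{\pi}.
\]

For $u\in\HH^{\max\{1,2s\}}$, the Pohozaev form is
\begin{equation}\label{defQ}
\Q s[u]=\frac{2s-N}{2}\int_\Omega u\,A^su\,dx-\int_\Omega(x\cdot\nabla u)\,A^su\,dx .
\end{equation}
The same formula with $s=1$ defines the classical form $\Q1$ on $\HH^2$, with no assumption on $\partial\Omega$.

We call $\Omega$ \emph{star-shaped} if $\rho\Omega\subset\Omega$ for all $\rho\in(0,1]$; the origin may lie on $\partial\Omega$. We call it \emph{star-shaped up to zero capacity} if there is a star-shaped open set $\widetilde\Omega\supset\Omega$ such that $\widetilde\Omega\setminus\Omega$ has zero $H^1$-capacity. In that case $H^1_0(\widetilde\Omega)=H^1_0(\Omega)$, so the two sets have the same operator $A$.

\begin{theorem}[\bf Pohozaev identity in open sets]\label{thm:id}
Let $\Omega$ be a bounded open set, and put
\[
\sigma=\begin{cases}s+\frac12,&\text{if $\Omega$ is Lipschitz or star-shaped},\\[1mm]
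\max\{2s,\,s+\frac12\},&\text{otherwise}.\end{cases}
\]
Then $\Q s$ extends to a bounded quadratic form on $\HH^\sigma$, and for every $u\in\HH^\sigma$
\begin{equation}\label{id}
\Q s[u]=\B[u]:=c_s\int_0^\infty t^s\,\Q1[R_tu]\,dt ,
\end{equation}
where the integral converges absolutely. If $\Omega$ is Lipschitz, then
\begin{equation}\label{idLip}
\B[u]=\frac{c_s}{2}\int_{\partial\Omega}\Big(\int_0^\infty t^s\,|\partial_\nu R_tu|^2\,dt\Big)(x\cdot\nu)\,dS .
\end{equation}
Both exponents are optimal. In the unit ball, $\Q s$ is unbounded in the norm of $\HH^{\sigma'}$ for every $\sigma'<s+\frac12$. If $N\ge2$ and $s>\frac12$, there is a bounded open set in which it is unbounded in the norm of $\HH^{\sigma'}$ for every $\sigma'<2s$.
\end{theorem}

In a star-shaped set of any regularity, $\B[u]$ is still a boundary term: it is the mass of a non-negative measure on $\partial\Omega$ (Remark \ref{rem:measure}).

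Our main result concerns the sign. We measure the frequency of $u\in\HH^s\setminus\{0\}$ by
\[
\Lambda(u)=\big(\|u\|_s/\|u\|_0\big)^{1/s}.
\]

\begin{theorem}[\bf The sign of the Pohozaev form]\label{thm:sign}
There is a constant $C_s$, depending only on $s$, such that for every open set $\Omega\subset B_L$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\Omega$ is star-shaped up to zero capacity;
\item[\rm(b)] $\Q1\ge0$ on $\HH^2$;
\item[\rm(c)] $\Q s\ge0$ on $\HH^2$;
\item[\rm(d)] $\Q s$ is bounded on $\HH^{s+1/2}$, and every $u\in\HH^{s+1/2}\setminus\{0\}$ satisfies
\begin{equation}\label{lower}
\Q s[u]\ \ge\ L^{-2s}\,e^{-C_sL\Lambda(u)}\,\|u\|_0^2 .
\end{equation}
\end{enumerate}
The exponential order is sharp. In the unit ball there are $c>0$ and functions $u_n$ with $\Lambda(u_n)\to\infty$ and $\Q s[u_n]\le e^{-c\Lambda(u_n)}\|u_n\|_0^2$.
\end{theorem}

By \eqref{lower}, in a star-shaped set $\Q s[u]>0$ even for $u\in C_c^\infty(\Omega)\setminus\{0\}$. Therefore, in contrast with the RFL, the boundary term cannot be expressed through the values of $u$ near $\partial\Omega$.

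\medskip
\noindent\textsl{Application to semilinear PDEs.} Let $f\in C^{0,1}_{loc}(\overline\Omega\times\R)$, and write
\[
F(x,z)=\int_0^zf(x,\zeta)\,d\zeta,\qquad F_x(x,z)=\int_0^z\nabla_xf(x,\zeta)\,d\zeta .
\]
A \emph{bounded solution} of the Dirichlet problem
\begin{equation}\label{pb}
A^su=f(x,u)\quad\text{in }\Omega
\end{equation}
is a function $u\in\HH^s\cap L^\infty(\Omega)$ with $\la u,v\ra_s=\int_\Omega f(x,u)v\,dx$ for all $v\in\HH^s$.

\begin{proposition}[\bf Pohozaev identity for semilinear equations]\label{prop:semi}
Let $u$ be a bounded solution of \eqref{pb} in a bounded open set $\Omega$. Assume at least one of the following: $\Omega$ is star-shaped; $\Omega$ is Lipschitz; $s\ge\frac12$; $f(\cdot,0)\equiv0$. Then
\begin{equation}\label{semi}
\frac{2s-N}{2}\int_\Omega uf(x,u)\,dx+N\int_\Omega F(x,u)\,dx+\int_\Omega x\cdot F_x(x,u)\,dx=\B[u].
\end{equation}
If $\Omega$ is Lipschitz, then \eqref{idLip} holds. If $\Omega$ is star-shaped and $u\not\equiv0$, then $\B[u]$ is at least the right-hand side of \eqref{lower}, and so it is strictly positive.
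\end{proposition}

Strict positivity lets us allow equality in the usual non-existence condition.

\begin{corollary}[\bf Non-existence for general non-linearities]\label{cor:1}
Let $\Omega$ be a bounded star-shaped open set, and assume that
\[
\frac{2s-N}{2}\,zf(x,z)+NF(x,z)+x\cdot F_x(x,z)\le0\qquad\text{for a.e. $x\in\Omega$ and all }z\in\R .
\]
Then every bounded solution of \eqref{pb} vanishes identically.
\end{corollary}

\begin{corollary}[\bf Non-existence at and above the critical exponent]\label{cor:2}
Let $\Omega$ be a bounded star-shaped open set, $N>2s$ and $p\ge\frac{N+2s}{N-2s}$. If $u\in\HH^s\cap L^{N(p-1)/(2s)}(\Omega)$ is a weak solution of $A^su=|u|^{p-1}u$, then $u\equiv0$. In particular, for $p=\frac{N+2s}{N-2s}$ there is no non-trivial solution in $\HH^s$.
\end{corollary}

Here the equation is tested with functions in $\HH^s\cap L^\infty(\Omega)$. The critical case is the question left open in \cite{BBGT}.

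Two situations are not covered. We do not treat supercritical solutions outside $L^{N(p-1)/(2s)}$. Nor do we claim \eqref{semi} when $s<\frac12$, $f(\cdot,0)\not\equiv0$, and $\Omega$ is neither Lipschitz nor star-shaped.

\subsection{Known results on the Pohozaev identity for the SFL}

The first identities for the SFL were written for the extension to the cylinder $\Omega\times(0,\infty)$. They are due to Tan \cite{Tan} for $s=\frac12$, and to Br\"andle, Colorado, de Pablo and S\'anchez \cite{BCPS} for all $s$. Their boundary term is an integral over $\partial\Omega\times(0,\infty)$, and they were used to exclude positive solutions in smooth star-shaped domains.

The theorem we improve is the following.

\begin{theorem}[Theorem 1.1 of \cite{BBGT}]
Let $\Omega$ be a bounded $C^{1,1}$ domain. On $H_0^{\max\{2s,3/2\}}(\Omega)$, the matrix of $\Q s$ in the basis $\{\varphi_k\}$ is the entrywise product of the matrix of $\Q1$ with $\big(\frac{\lambda_j^s-\lambda_k^s}{\lambda_j-\lambda_k}\big)$, the quotient being read as $s\lambda_j^{s-1}$ when $\lambda_j=\lambda_k$. If $\Q1$ is positive semidefinite, so is $\Q s$.
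\end{theorem}

Identity \eqref{id} contains this factorization, by the classical formulas
\begin{equation}\label{bal}
a^s=c_s\int_0^\infty\frac{t^{s-1}a}{t+a}\,dt,\qquad
\frac{a^s-b^s}{a-b}=c_s\int_0^\infty\frac{t^s\,dt}{(t+a)(t+b)}\qquad(a,b>0).
\end{equation}

The resolvent form \eqref{idLip} of the boundary term is due to Ortega.

\begin{theorem}[Theorem 1.1 of \cite{Ort}]
Let $N\ge2$, let $\Omega$ be a bounded $C^2$ domain, and let $f=f(u)$ be locally Lipschitz. Then bounded solutions of \eqref{pb} satisfy \eqref{semi}, with $\B[u]$ given by \eqref{idLip}.
\end{theorem}

The underlying estimate \cite[Lemma 2.1]{Ort} is for $u\in\HH^r$ with $r>s+\frac12$. Theorem \ref{thm:id} reaches the endpoint and drops the smoothness of $\Omega$. To our knowledge, the implication (c)$\Rightarrow$(a) and the bound \eqref{lower} are new even in smooth domains. For the RFL, Fall and Weth \cite{FW} excluded positive solutions in non-smooth star-shaped sets by the method of moving spheres.

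\subsection{Why rough sets require a different strategy}

The proofs in \cite{BBGT,Ort} use $H^2$ regularity and normal derivatives. The usual route to strict positivity is the Hopf lemma, or unique continuation from the boundary. These tools are not available in a general open set, so we work with the generator of dilations and with $\Q1$ as an abstract form.

We borrow several ideas. Comparing a function with its dilations is the method of Ros-Oton and Serra \cite{RS15}. The lower bound starts from the Morawetz multiplier identity \cite{Mor}, used as an observability inequality in the manner of Lions \cite{Lio}. We transfer it from the wave equation to the resolvent by analytic continuation. The proof of (c)$\Rightarrow$(a) uses the difference between the energies of the SFL and the RFL, whose positivity is due to Musina and Nazarov \cite{MN}. We show that if $\Q s\ge0$, then this difference stays under control as a point moves towards the origin, which prevents the point from meeting $\partial\Omega$.

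\section{Proof of the Pohozaev identity in open sets}

We first recall a classical result, which is used only for Lipschitz domains.

\begin{theorem}[Rellich identity \cite{Nec,JK,Ver}]\label{thm:rellich}
Let $\Omega$ be a bounded Lipschitz domain and $w\in\HH^2$. Then $\partial_\nu w\in L^2(\partial\Omega)$, and for every smooth vector field $X$
\[
\int_{\partial\Omega}(X\cdot\nu)|\partial_\nu w|^2\,dS=\int_\Omega\Big(2\sum_{i,j}\partial_iX_j\,\partial_iw\,\partial_jw-(\operatorname{div}X)|\nabla w|^2+2(X\cdot\nabla w)\Delta w\Big)dx .
\]
\end{theorem}

Indeed, $w$ is the sum of an $H^2$ function and a harmonic function with boundary values in $H^1(\partial\Omega)$. By \cite{JK,Ver}, the gradient of the latter has non-tangential limits and a maximal function in $L^2(\partial\Omega)$, which justifies the integration by parts. Taking $X=x$, and then a field with $X\cdot\nu\ge1$ a.e., we get
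\begin{equation}\label{rel}
\Q1[w]=\frac12\int_{\partial\Omega}|\partial_\nu w|^2(x\cdot\nu)\,dS,\qquad
\|\partial_\nu w\|^2_{L^2(\partial\Omega)}\le C\|w\|_1\|w\|_2 .
\end{equation}

Now let $\Omega\subset B_L$ be any open set. The dilations and their generator are
\[
U_hv(x)=e^{Nh/2}v(e^hx),\qquad D=x\cdot\nabla+\frac N2 .
\]
The operator $D$ is skew-symmetric on $H^1_0(\Omega)$. Hence
\[
\|Dw\|_0^2+\frac{N^2}{4}\|w\|_0^2=\|x\cdot\nabla w\|_0^2\le L^2\|w\|_1^2\qquad(w\in\HH^1).
\]
Since \eqref{defQ} reads $\Q s[u]=s\|u\|_s^2-\la Du,A^su\ra$, it follows that
\begin{equation}\label{basic}
\|Dw\|_0\le L\|w\|_1,\qquad \lambda_1\ge\frac{N^2}{4L^2},\qquad |\Q1[w]|\le3L\|w\|_1\|w\|_2 .
\end{equation}
By duality and interpolation, $D:\HH^\theta\to\HH^{\theta-1}$ is bounded for $0\le\theta\le1$. Moreover, $\la Dv,w\ra=-\la v,Dw\ra$ for $v\in\HH^\theta$ and $w\in\HH^{1-\theta}$.

\begin{lemma}\label{lem:dyadic}
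Let $q$ be a non-negative quadratic form on $\HH^2$ with $q[w]\le K\|w\|_1\|w\|_2$. Then
\[
c_s\int_0^\infty t^sq[R_tu]\,dt\le C(s)K\,\|u\|_{s+1/2}^2 .
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let $u_j$ be the spectral projection of $u$ onto $[2^j,2^{j+1})$. Since $q^{1/2}$ is a continuous seminorm on $\HH^2$,
\[
q[R_tu]^{1/2}\le CK^{1/2}\sum_j\frac{2^{3j/4}}{t+2^j}\,\|u_j\|_0 .
\]
We square and integrate, using \eqref{bal} and $\frac{a^s-b^s}{a-b}\le\max\{a,b\}^{s-1}$. With $a_j=2^{(2s+1)j/4}\|u_j\|_0$, this gives
\[
c_s\int_0^\infty t^sq[R_tu]\,dt\le CK\sum_{j,k}2^{-(1-s)|j-k|/2}a_ja_k\le CK\sum_ja_j^2\le CK\|u\|_{s+1/2}^2 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:id}]
The optimality statements are proved in Section \ref{sec:opt}.

\step{1}{General open sets.} Let $m=\max\{2s,s+\frac12\}$ and $\theta=\min\{1,s+\frac12\}$, so that $\theta\le m$ and $m+\theta-1=2s$. For $u\in\HH^m$,
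\begin{equation}\label{CS}
\sum_k\lambda_k^s\,|\widehat{(Du)}_k|\,|\hat u_k|\le\|Du\|_{\theta-1}\|u\|_m\le C\|u\|_m^2 .
\end{equation}
Thus $\Q s[u]=s\|u\|_s^2-\la Du,A^su\ra$ is a bounded form on $\HH^m$.

Put $w=R_tu$, so that $Aw=u-tw$. We have $\la Dw,w\ra=0$, and also $\la Du,u\ra=0$ because $\theta\ge\frac12$. Therefore
\[
\la Dw,Aw\ra=\la Dw,u\ra=-\la Du,w\ra=t^{-1}\la Du,Aw\ra ,
\]
and so
\[
t^s\Q1[R_tu]=\sum_k\Big(\frac{t^s\lambda_k}{(t+\lambda_k)^2}\,\hat u_k^2-\frac{t^{s-1}\lambda_k}{t+\lambda_k}\,\widehat{(Du)}_k\,\hat u_k\Big).
\]
By \eqref{bal} and \eqref{CS}, this can be integrated term by term, with absolute convergence. The result is \eqref{id}.

\step{2}{Star-shaped sets.} For $h\ge0$, the map $U_h$ preserves $H^1_0(\Omega)$. It satisfies $\|U_hv\|_0=\|v\|_0$ and $\|U_hv\|_1=e^h\|v\|_1$. By interpolation,
\begin{equation}\label{Uh}
\|U_hv\|_\theta\le e^{\theta h}\|v\|_\theta\qquad(0\le\theta\le1).
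\end{equation}
For $h>0$, and allowing also $s=1$, define
\[
\Q s_h[u]=\frac1h\Big(e^{sh}\|u\|_s^2-\la U_hu,u\ra_s\Big).
\]
By \eqref{Uh}, this is a bounded non-negative form on $\HH^s$, and
\begin{equation}\label{incr}
\|U_hu-u\|_s^2\le(e^{sh}-1)^2\|u\|_s^2+2h\,\Q s_h[u],
\end{equation}
with equality when $s=1$. For $u\in\HH^1$ we have $(U_hu-u)/h\to Du$ in $L^2$. Hence
\begin{equation}\label{Qhlim}
\lim_{h\downarrow0}\Q s_h[u]=\Q s[u]\qquad\text{for }u\in\HH^{\max\{1,2s\}}.
\end{equation}
In particular, $\Q1\ge0$ on $\HH^2$.

By \eqref{basic}, Lemma \ref{lem:dyadic} applies to $q=\Q1$, so $\B$ is a bounded form on $\HH^{s+1/2}$. By Step 1, it agrees with $\Q s$ on the dense subspace $\HH^m$. This proves the theorem for star-shaped sets. Note that this paragraph used only that $\Q1\ge0$.

\step{3}{Lipschitz domains.} By \eqref{rel}, Lemma \ref{lem:dyadic} applies to $q[w]=\|\partial_\nu w\|_{L^2(\partial\Omega)}^2$. Fubini's theorem gives \eqref{idLip} and shows that $\B$ is bounded on $\HH^{s+1/2}$. We conclude by density, as before.
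\end{proof}

Whenever $\Q1\ge0$, the quantity $\B[u]\in[0,\infty]$ is defined for every $u\in L^2(\Omega)$. Its square root is subadditive, and it is lower semicontinuous on $L^2(\Omega)$ by Fatou's lemma.

\begin{remark}[The boundary term in a star-shaped set]\label{rem:measure}
Let $\Omega$ be star-shaped, $w\in\HH^2$ and $\chi\in C^\infty(\R^N)$. Then $\chi w\in\HH^2$, and
\[
\nabla\big(U_h(\chi w)-\chi w\big)=\chi\nabla(U_hw-w)+O(h)\quad\text{in }L^2 .
\]
By \eqref{incr} and \eqref{Qhlim} with $s=1$, we obtain
\[
\lim_{h\downarrow0}\frac1{2h}\int\chi^2|\nabla(U_hw-w)|^2\,dx=\Q1[\chi w].
\]
Hence the measures $\frac1{2h}|\nabla(U_hw-w)|^2dx$ converge weakly to a measure $\mu_w\ge0$ of mass $\Q1[w]$. This measure is carried by $\partial\Omega$, because $\Q1[\chi w]=0$ for $\chi\in C_c^\infty(\Omega)$. Thus $\B[u]$ is the mass of the boundary measure $c_s\int_0^\infty t^s\mu_{R_tu}\,dt$.
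\end{remark}

\section{Proof of the characterization of the sign}

Step 2 of the previous proof gives (a)$\Rightarrow$(b) in Theorem \ref{thm:sign}. It also shows that, under (b), $\Q s=\B$ is bounded on $\HH^{s+1/2}$. The implication (d)$\Rightarrow$(c) is trivial. The next two propositions give (b)$\Rightarrow$(d) and (c)$\Rightarrow$(a). Sharpness is proved in Section \ref{sec:opt}.

\begin{proposition}\label{prop:lower}
If $\Omega\subset B_L$ and $\Q1\ge0$ on $\HH^2$, then
\[
\B[u]\ge L^{-2s}e^{-C_sL\Lambda(u)}\|u\|_0^2\qquad\text{for all }u\in\HH^s\setminus\{0\}.
\]
\end{proposition}

\begin{proof}
By scaling, we may assume that $L=1$ and $\|u\|_0=1$. Then $\lambda_1\ge\frac14$ and $\Lambda:=\Lambda(u)\ge\frac12$. All constants below depend only on $s$.

Since $\Q1\ge0$, there are a Hilbert space $\mathcal K$ and a linear map $\T:\HH^2\to\mathcal K$ with $\|\T w\|^2=\Q1[w]$. By \eqref{basic}, $\|\T w\|^2\le6\|w\|_2^2$. We extend $\T$ to the complexified spaces.

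\step{1}{An inequality for the wave equation.} Let $v\in\bigcap_\sigma\HH^\sigma$ and $w(\tau)=\cos(\tau\sqrt A)v$. Since $\la w',Dw'\ra=0$,
\[
\frac{d}{d\tau}\la w',Dw\ra=-\la Aw,Dw\ra=\Q1[w]-\|w\|_1^2 .
\]
We have $w'(0)=0$ and $|\la w',Dw\ra|\le\|w'\|_0\|w\|_1\le\frac12\|v\|_1^2$. Also, $\int_0^4\cos^2(\tau\sqrt\lambda)\,d\tau\ge\frac32$ for $\lambda\ge\frac14$. Integrating over $(0,4)$, we find
\[
\int_0^4\|\T w(\tau)\|^2\,d\tau\ge\|v\|_1^2\ge\tfrac14\|v\|_0^2 .
\]
The choice $v=e^{-\delta A}u$, with $\delta>0$, gives
\begin{equation}\label{wave}
\|e^{-\delta A}u\|_0\le4\sup_{0\le\tau\le4}\big\|\T\cos(\tau\sqrt A)e^{-\delta A}u\big\| .
\end{equation}

\step{2}{Propagation of smallness for the resolvent.} The function $G(z)=\T(z+A)^{-1}u$ is holomorphic in $\mathbb C\setminus(-\infty,-\frac14]$. For $|\arg z|\le\frac{7\pi}8$ and $\lambda>0$ we have $|z+\lambda|\ge\lambda\sin\frac\pi8$, so $\|G\|\le C$ in this sector. Put
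\[
H(z)=\frac{z^{(1+s)/2}}{1+z}\,G(z),\qquad I(\vartheta)=\int_0^\infty\|H(re^{i\vartheta})\|^2\,\frac{dr}r,\qquad|\vartheta|\le\frac{7\pi}8 .
\]
Then $I\le C$ and $I(0)\le\B[u]/c_s$.

The function $H(e^\zeta)$ is holomorphic in the strip $|\operatorname{Im}\zeta|\le\frac{7\pi}{8}$, and it decays exponentially as $|\operatorname{Re}\zeta|\to\infty$. By Cauchy's and Plancherel's theorems, $I(\vartheta)=\int_\R e^{-2\vartheta\xi}k(\xi)\,d\xi$ for some $k\ge0$. Since $\frac{3\pi}4=\frac67\cdot\frac{7\pi}8$, H\"older's inequality yields
\begin{equation}\label{three}
I\big(\pm\tfrac{3\pi}4\big)\le I(0)^{1/7}\,I\big(\pm\tfrac{7\pi}8\big)^{6/7}\le C\,\B[u]^{1/7}.
\end{equation}

\step{3}{From the resolvent to the wave equation.} Let $0<\delta\le2$ and $0\le\tau\le4$. The entire function $\psi(\zeta)=\cos(\tau\sqrt\zeta)e^{-\delta\zeta}$ satisfies
\[
|\psi(\zeta)|\le e^{4\sqrt{|\zeta|}-\delta|\zeta|/\sqrt2}\qquad\text{for }|\arg\zeta|\le\tfrac\pi4 .
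\]
If $\gamma$ is the positively oriented boundary of this sector, then
\[
\psi(A)u=\frac1{2\pi i}\int_\gamma\psi(\zeta)(\zeta-A)^{-1}u\,d\zeta ,
\]
with convergence in $\HH^2$. For $\zeta\in\gamma$ we have $\T(\zeta-A)^{-1}u=-G(-\zeta)$ and $|\arg(-\zeta)|=\frac{3\pi}4$. By the Cauchy--Schwarz inequality and \eqref{three},
\[
\|\T\psi(A)u\|^2\le C\,\B[u]^{1/7}\int_0^\infty e^{8\sqrt r-\sqrt2\,\delta r}\,r^{-s}(1+r)^2\,dr\le Ce^{C/\delta}\,\B[u]^{1/7}.
\]
In the last step we used $8\sqrt r\le\delta r+16/\delta$ and $s<1$.

\step{4}{Conclusion.} By Chebyshev's inequality, the indices with $\lambda_k^s\le2\Lambda^{2s}$ carry at least half of $\sum_k\hat u_k^2=1$. Together with \eqref{wave} and Step 3, this gives
\[
\tfrac12\exp\big(-2^{1+1/s}\delta\Lambda^2\big)\le\|e^{-\delta A}u\|_0^2\le Ce^{C/\delta}\,\B[u]^{1/7}.
\]
Take $\delta=1/\Lambda$. Since $\Lambda\ge\frac12$, the multiplicative constants can be absorbed into the exponential, and $\B[u]\ge e^{-C_s\Lambda}$.
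\end{proof}

For the converse we use two standard facts on capacity \cite{AH}. Removing a relatively closed set of zero capacity does not change $H^1_0$. A compact set of positive capacity carries a non-zero non-negative measure in $H^{-1}(\R^N)$.

\begin{proposition}\label{prop:converse}
If $\Q s\ge0$ on $\HH^2$, then $\Omega$ is star-shaped up to zero capacity.
\end{proposition}

\begin{proof}
Let $\widetilde\Omega$ be the union of all open balls $B$ such that $B\setminus\Omega$ has zero capacity. It is a bounded open set containing $\Omega$. By countable subadditivity, $\widetilde\Omega\setminus\Omega$ has zero capacity. Replacing $\Omega$ by $\widetilde\Omega$ does not change $A$, so we may assume that
\begin{equation}\label{cap}
B\setminus\Omega\ \text{ has positive capacity for every ball $B$ centered at a point outside }\Omega .
\end{equation}

Suppose that $\Omega$ is not star-shaped. Then there are $x_0\in\Omega$ and $T\in(0,\infty)$ such that
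\[
x_h:=e^{-h}x_0\in\Omega\quad\text{for }0\le h<T,\qquad z:=e^{-T}x_0\notin\Omega .
\]

\step{1}{The difference between the two energies.} For $v\in C_c^\infty(\Omega)$, let
\[
S[v]=\|v\|_s^2-\|(-\Delta)^{s/2}v\|_{L^2(\R^N)}^2 ,
\]
where $(-\Delta)^{s/2}$ is the operator on $\R^N$. Give $H^1(\R^N)$ the norm $\|\psi\|_{(t)}^2=\int(|\nabla\psi|^2+t\psi^2)\,dx$. The orthogonal complement of $H^1_0(\Omega)$ is
\[
\mathcal H_t=\{\psi\in H^1(\R^N):\Delta\psi=t\psi\text{ in }\Omega\}.
\]
The squared norm of the functional $\la v,\cdot\ra$ equals $\la v,(t-\Delta)^{-1}v\ra$ on $H^1(\R^N)$, and $\la v,R_tv\ra$ on $H^1_0(\Omega)$. By \eqref{bal} and Pythagoras' theorem,
\begin{equation}\label{S}
S[v]=c_s\int_0^\infty t^s\big\la v,\big((t-\Delta)^{-1}-R_t\big)v\big\ra\,dt
=c_s\int_0^\infty t^s\sup_{\psi\in\mathcal H_t\setminus\{0\}}\frac{\la v,\psi\ra^2}{\|\psi\|_{(t)}^2}\,dt .
\end{equation}

\step{2}{Monotonicity along the ray.} Fix $h\in[0,T)$. If $v$ is supported close enough to $x_0$, then $U_rv\in C_c^\infty(\Omega)$ for $0\le r\le h$, and
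\[
\frac d{dr}\Big(e^{-2sr}\|U_rv\|_s^2\Big)=-2e^{-2sr}\Q s[U_rv]\le0 .
\]
On the other hand, $e^{-2sr}\|(-\Delta)^{s/2}U_rv\|^2_{L^2(\R^N)}$ does not depend on $r$. Hence
\begin{equation}\label{mono}
S[U_hv]\le e^{2sT}S[v].
\end{equation}

\step{3}{Analytic bounds that are uniform along the ray.} If $\psi\in\mathcal H_t$, then $\psi(x)\cos(\sqrt t\,y)$ is harmonic in $\Omega\times\R$. By the interior estimates for harmonic functions, in a fixed ball around $x_0$ we have
\[
|\partial^\alpha\psi|\le C^{|\alpha|+1}\alpha!\,\|\psi\|_{L^2}
\]
for all multi-indices $\alpha$, with $C$ independent of $t$. Using also $\psi=t^{-1}\Delta\psi$ and $\|\psi\|_{L^2}\le t^{-1/2}\|\psi\|_{(t)}$, and enlarging $C$, we get in that ball
\[
|\partial^\alpha\psi|\le C^{|\alpha|+1}\alpha!\;t^{-1/2}(1+t)^{-1}\|\psi\|_{(t)} .
\]

Take $v=\partial^\alpha\eta_\varepsilon(\cdot-x_0)$, where $\eta_\varepsilon$ is a standard mollifier. By \eqref{S}, $S[v]\le C^{2|\alpha|+2}(\alpha!)^2$ for all small $\varepsilon$. Moreover, for $\psi\in\mathcal H_t$,
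\[
|\la U_hv,\psi\ra|\longrightarrow e^{-(|\alpha|+N/2)h}\,|\partial^\alpha\psi(x_h)|\qquad\text{as }\varepsilon\to0 .
\]
Combining \eqref{S}, \eqref{mono} and Fatou's lemma, we find a constant $M$ such that
\begin{equation}\label{analytic}
\int_0^\infty t^s\,\frac{|\partial^\alpha\psi_t(x_h)|^2}{\|\psi_t\|_{(t)}^2}\,dt\le M^{2|\alpha|+2}(\alpha!)^2
\end{equation}
for all $\alpha$, all $h\in[0,T)$, and all measurable families $\psi_t\in\mathcal H_t\setminus\{0\}$.

\step{4}{The contradiction.} If $N=1$, take $\alpha=0$ and $\psi_t(x)=e^{-\sqrt t|x-z|}$. The left-hand side of \eqref{analytic} is then $\frac12\int_0^\infty t^{s-1/2}e^{-2\sqrt t|x_h-z|}\,dt$. It tends to infinity as $h\to T$, which is a contradiction.

Let $N\ge2$ and $r=1/(2M)$. Fix $h<T$ with $|x_h-z|<r/2$, and then fix $0<\rho<|x_h-z|$. By \eqref{cap}, the compact set $\overline{B_\rho(z)}\setminus\Omega$ carries a non-zero measure $\mu\ge0$ in $H^{-1}(\R^N)$. The functions $\psi_t=(t-\Delta)^{-1}\mu$ belong to $\mathcal H_t$. They are positive and real analytic outside $\overline{B_\rho(z)}$.

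Multiply \eqref{analytic} by $r^{2|\alpha|}/(\alpha!)^2$ and sum over $\alpha$. The right-hand side has a finite sum. Hence, for some $t>0$,
\[
\sup_\alpha\frac{r^{|\alpha|}}{\alpha!}\,|\partial^\alpha\psi_t(x_h)|<\infty .
\]
The Taylor series of $\psi_t$ at $x_h$ therefore converges in $B_r(x_h)$, to a solution $\tilde\psi$ of $\Delta\tilde\psi=t\tilde\psi$.

The ball $B_r(x_h)$ contains $\overline{B_\rho(z)}$. The set $B_r(x_h)\setminus\overline{B_\rho(z)}$ is connected and contains $x_h$, so $\tilde\psi=\psi_t$ there. Gluing the two functions gives a solution of $\Delta\psi=t\psi$ in all of $\R^N$ that belongs to $H^1(\R^N)$. Such a solution is zero, which contradicts $\psi_t>0$ outside $\overline{B_\rho(z)}$.
\end{proof}

Formula \eqref{S} holds in every bounded open set and shows that $S\ge0$. By density and the fractional Sobolev inequality,
\begin{equation}\label{sob}
\|v\|_{L^{2N/(N-2\theta)}}\le C(N,\theta)\,\|v\|_\theta\qquad\text{for }0<\theta<\min\{1,N/2\}.
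\end{equation}

\section{Proofs of optimality}\label{sec:opt}

\begin{proof}[\bf The unit ball]
Let $\psi_k$ be the normalized radial eigenfunctions. Their eigenvalues $\mu_k$ satisfy $\sqrt{\mu_k}=\pi k+O(1)$. On radial functions, $\Q1[w]=\frac12|\partial B_1|\,w'(1)^2$ has rank one, and $\Q1[\psi_k]=\mu_k$. Choosing the signs of the $\psi_k$ suitably, we obtain from \eqref{id} that
\[
\Q s[u]=c_s\int_0^\infty t^s\Big(\sum_{k=n}^{2n}\frac{a_k}{t+\mu_k}\Big)^2dt\qquad\text{for }u=\sum_{k=n}^{2n}\frac{a_k}{\sqrt{\mu_k}}\,\psi_k .
\]

First take all $a_k=1$. By \eqref{bal}, $\Q s[u]\ge s(n+1)^2\mu_{2n}^{s-1}\ge cn^{2s}$, whereas $\|u\|_{\sigma'}^2\le Cn^{2\sigma'-1}$. Thus $\Q s$ is unbounded in the norm of $\HH^{\sigma'}$ when $\sigma'<s+\frac12$.

Next choose $(a_k)\ne0$ such that $\sum_ka_k\mu_k^j=0$ for $0\le j<n$. This is possible because there are $n$ equations and $n+1$ unknowns. Let $m=\frac12(\mu_n+\mu_{2n})$. Since $\mu_{2n}/\mu_n\to4$, for large $n$ we have $|\mu_k-m|\le\frac23m$ whenever $n\le k\le2n$. The identity
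\[
\frac1{t+\mu}=\sum_{j=0}^{n-1}\frac{(m-\mu)^j}{(t+m)^{j+1}}+\frac{(m-\mu)^n}{(t+m)^n(t+\mu)}
\]
then gives
\[
\Big|\sum_k\frac{a_k}{t+\mu_k}\Big|\le\Big(\frac23\Big)^n\,\frac{\sum_k|a_k|}{t+\mu_n}.
\]
Hence $\Q s[u]\le Cn^{2s+1}(2/3)^{2n}\|u\|_0^2$. Since $\Lambda(u)$ is comparable to $n$, this completes the proof of Theorem \ref{thm:sign}.
\end{proof}

\begin{proof}[\bf A set for which the exponent $2s$ is needed]
Let $N\ge2$ and $s>\frac12$. We claim that, given a ball $B\subset B_1$, an exponent $\sigma'\in[1,2s)$ and $M>0$, there is an open set $\omega\subset B$ in which the inequality $|\Q s[v]|\le M\|v\|_{\sigma'}^2$ fails for some $v\in\HH^2$.

The claim suffices. Apply it in disjoint balls, with $\sigma'_j\uparrow2s$ and $M_j\to\infty$, and take the union of the resulting sets. The operator $A$ of the union is the direct sum of those of the pieces. By \eqref{basic} we have $\lambda_1\ge1$, so the norms $\|\cdot\|_{\sigma'}$ increase with $\sigma'$.

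To prove the claim, write $x=(x',x'')\in\R^2\times\R^{N-2}$. Fix $y\in B$ with $y'\ne0$, and $\chi\in C_c^\infty(B)$ equal to $1$ near $y$. For small $r$, set
\[
\omega_r=\{x\in B:|x'-y'|>r\},\qquad \ell_r(x)=\frac{\log(|x'-y'|/r)}{|\log r|},\qquad w_r=\chi\ell_r .
\]
In $\omega_r$, the function $\ell_r$ is harmonic and bounded uniformly in $r$, and $\|\nabla\ell_r\|_{L^2(\omega_r)}\le C|\log r|^{-1/2}$. Thus $w_r\in\HH^2(\omega_r)$ and $\|w_r\|_2\le C$. On the other hand, $|Dw_r|\ge c/(r|\log r|)$ on a set of measure at least $cr^2$. Therefore
\begin{equation}\label{blow}
\|Dw_r\|_{L^p(\omega_r)}\to\infty\quad\text{as }r\to0,\qquad\text{for every }p>2 .
\end{equation}

Suppose that $|\Q s[v]|\le M\|v\|_{\sigma'}^2$ in every $\omega_r$. By polarization,
\[
\big|2s\la w_r,v\ra_s-\la Dw_r,A^sv\ra-\la Dv,A^sw_r\ra\big|\le CM\|v\|_{\sigma'}\qquad(v\in\HH^2).
\]
The first and third terms are at most $C\|v\|_1\le C\|v\|_{\sigma'}$ in absolute value. By duality, $\|Dw_r\|_{2s-\sigma'}\le C(M+1)$. Since $0<2s-\sigma'<1$, this contradicts \eqref{sob} and \eqref{blow}. The proof of Theorem \ref{thm:id} is complete.
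\end{proof}

\section{Proofs of the semilinear identity and of non-existence}

\begin{proof}[\bf Proof of Proposition \ref{prop:semi}]
Since $u$ is bounded, we may assume that $f$ is globally Lipschitz on $\R^N\times\R$. Put $g=f(\cdot,u)$ in $\Omega$. Then $A^su=g\in L^2(\Omega)$, so $u\in\HH^{2s}$. The functional
\[
J[v]=\frac N2\int_\Omega vf(x,v)\,dx-N\int_\Omega F(x,v)\,dx-\int_\Omega x\cdot F_x(x,v)\,dx
\]
is continuous on $L^2(\Omega)$, and the left-hand side of \eqref{semi} equals
\[
\mathcal P:=s\|u\|_s^2-J[u].
\]
The divergence theorem, first for smooth $f$ and $v\in C_c^\infty(\Omega)$ and then by approximation, gives
\begin{equation}\label{chain}
\la Dv,f(\cdot,v)\ra=J[v]\qquad\text{for }v\in\HH^1 .
\end{equation}

If $s\ge\frac12$, then $u\in\HH^{2s}\subset\HH^1$, and \eqref{semi} follows from \eqref{chain} and Theorem \ref{thm:id}. From now on, $s<\frac12$.

\step{1}{The case where $f(\cdot,0)\equiv0$ or $\Omega$ is Lipschitz.} We use the real interpolation identity $\HH^\theta=(\HH^0,\HH^1)_{\theta,2}$. The function $f_0=f(\cdot,0)$ belongs to $\HH^{1/2-s}$. Indeed, in a Lipschitz domain the cut-offs $\eta_\tau=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\tau\}$ satisfy
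\[
\|f_0-\eta_\tau f_0\|_0+\tau\|\eta_\tau f_0\|_1\le C\tau^{1/2}\qquad(0<\tau\le1).
\]

The map $\Phi(v)=f(\cdot,v)-f_0$ is Lipschitz on $\HH^0$, and $\|\Phi(v)\|_1\le C(1+\|v\|_1)$. As in Tartar's non-linear interpolation \cite{Tar}, the $K$-functionals then satisfy $K(\tau,\Phi(v))\le C(K(\tau,v)+\tau)$. Hence
\[
\|\Phi(v)\|_\theta\le C(1+\|v\|_\theta)\qquad(0\le\theta\le1).
\]
Consequently, $u\in\HH^\theta$ implies $u=A^{-s}g\in\HH^{\min\{\theta+2s,\,s+1/2\}}$. After finitely many iterations, $u\in\HH^{s+1/2}$.

Let $u_n$ be the partial sums of the eigenfunction expansion of $u$. Then $Du_n\to Du$ in $\HH^{s-1/2}$. The functions $f(\cdot,u_n)$ are bounded in $\HH^{1/2-s}$ and tend to $g$ in $L^2$, so they converge weakly in $\HH^{1/2-s}$. Passing to the limit in \eqref{chain}, we get $\la Du,g\ra=J[u]$. Thus $\mathcal P=\Q s[u]$, and Theorem \ref{thm:id} applies.

\medskip
In the remaining steps, $\Omega$ is star-shaped and $f(\cdot,0)$ is arbitrary. The bootstrap of Step 1 is not available, so we use the forms $\Q s_h$ with $0<h\le1$.

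\step{2}{$\Q s_h[u]\to\mathcal P$ as $h\downarrow0$.} Since $F(x,0)=0$ and $e^{-h}\Omega\subset\Omega$, a change of variables and dominated convergence give
\[
\begin{aligned}
\int_\Omega F(x,u(e^hx))\,dx&=e^{-Nh}\int_\Omega F(e^{-h}x,u(x))\,dx\\
&=\int_\Omega F(x,u)\,dx-h\int_\Omega\big(NF(x,u)+x\cdot F_x(x,u)\big)\,dx+o(h).
\end{aligned}
\]
Put $E_h=U_hu-u$. Using $|F(x,b)-F(x,a)-f(x,a)(b-a)|\le C(b-a)^2$ with $a=u(x)$ and $b=u(e^hx)$, we obtain $\la E_h,g\ra=hJ[u]+o(h)+O(\|E_h\|_0^2)$. Therefore
\begin{equation}\label{taylor}
h\,\Q s_h[u]=h\mathcal P+o(h)+O(\|E_h\|_0^2).
\end{equation}
By \eqref{incr}, it follows that $\|E_h\|_s^2\le Ch+C\|E_h\|_0^2$.

For $\psi\in\HH^1$ we have $|\la E_h,\psi\ra|=|\la u,U_{-h}\psi-\psi\ra|\le h\|u\|_0\|D\psi\|_0$. Thus $\|E_h\|_{-1}\le Ch$, and by interpolation
\[
\|E_h\|_0^2\le\varepsilon\|E_h\|_s^2+C_\varepsilon h^2\qquad\text{for every }\varepsilon>0 .
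\]
Together, these bounds give first $\|E_h\|_s^2\le Ch$ and then $\|E_h\|_0^2=o(h)$. By \eqref{taylor}, $\Q s_h[u]\to\mathcal P$.

Since $f$ is Lipschitz, $g$ is bounded and $|\Omega\setminus e^{-h}\Omega|\le Nh|\Omega|$, we also obtain
\begin{equation}\label{greg}
\|U_hg-g\|_0\le Ch^{1/2}.
\end{equation}

\step{3}{$\Q s_h[u]\to\B[u]$ as $h\downarrow0$.} Let $\phi\in\HH^1$ and $v=A^{-s}\phi$. Then
\[
h\,\Q s_h[v]=(e^{sh}-1)\|v\|_s^2+\int_0^h\la U_rv,D\phi\ra\,dr .
\]
By \eqref{Uh}, $\|U_rv\|_{2s}\le C\|\phi\|_0$. Moreover,
\[
\|D\phi\|_{-2s}\le\|D\phi\|_{-1}^{2s}\|D\phi\|_0^{1-2s}\le C\|\phi\|_0^{2s}\|D\phi\|_0^{1-2s}.
\]
Hence, uniformly in $h$,
\begin{equation}\label{interp}
\Q s_h[A^{-s}\phi]\le C\|\phi\|_0^{1+2s}\big(\|\phi\|_0+\|D\phi\|_0\big)^{1-2s}.
\end{equation}
By \eqref{Qhlim} and \eqref{id}, $\Q s_h[A^{-s}\phi]\to\B[A^{-s}\phi]$. So $\B[A^{-s}\phi]$ obeys the same bound.

Choose $\tilde g_j\in C_c^\infty(\Omega)$ with $\|\tilde g_j-g\|_0\le2^{-j}$, and set
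\[
g_j=2^j\int_0^{2^{-j}}U_r\tilde g_j\,dr\in\HH^1,\qquad v_j=A^{-s}g_j .
\]
Then $Dg_j=2^j(U_{2^{-j}}\tilde g_j-\tilde g_j)$. By \eqref{greg},
\[
\|g_j-g\|_0\le C2^{-j/2},\qquad\|Dg_j\|_0\le C2^{j/2}.
\]
Applying \eqref{interp} to $\phi=g_{j+1}-g_j$, we get
\[
\Q s_h[v_{j+1}-v_j]^{1/2}+\B[v_{j+1}-v_j]^{1/2}\le C2^{-js}.
\]
Both square roots are subadditive and lower semicontinuous on $\HH^s$, and $v_j\to u$ in $\HH^s$. Summing over $j\ge n$ yields
\[
\Q s_h[u-v_n]^{1/2}+\B[u-v_n]^{1/2}\le C2^{-ns},
\]
uniformly in $h$. Since $\Q s_h[v_n]\to\B[v_n]$ for each $n$, we conclude that $\Q s_h[u]\to\B[u]<\infty$.

Steps 2 and 3 give \eqref{semi}. The lower bound is Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:1}]
By hypothesis, the left-hand side of \eqref{semi} is non-positive. The right-hand side is positive unless $u\equiv0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:2}]
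The function $f(z)=|z|^{p-1}z$ satisfies the hypothesis of Corollary \ref{cor:1}, because $\frac{N}{p+1}\le\frac{N-2s}2$. It therefore suffices to show that $u$ is bounded. We use an argument of Brezis--Kato type \cite{BK}, which needs no regularity of $\Omega$.

The Dirichlet heat kernel is dominated by the Gaussian kernel. Hence $A^{-s}$ has a non-negative kernel bounded by $C|x-y|^{2s-N}$. The eigenfunctions are bounded, and testing the equation with them gives
\[
u=A^{-s}(Vu),\qquad V=|u|^{p-1}\in L^{N/(2s)}(\Omega).
\]
For $K>0$, let $V_K=V\mathbf 1_{\{|u|>K\}}$ and $W_Kv=A^{-s}(V_Kv)$. By the H\"older and Hardy--Littlewood--Sobolev inequalities,
\[
\|W_Kv\|_{L^r}\le C_r\|V_K\|_{L^{N/(2s)}}\|v\|_{L^r}\qquad\text{for }\tfrac N{N-2s}<r<\infty .
\]

Let $r_0=\frac{2N}{N-2s}$, so that $u\in L^{r_0}$, and fix $r>\max\{r_0,\frac{Np}{2s}\}$. For large $K$, the map $W_K$ is a contraction on both $L^{r_0}$ and $L^r$. The function $u-W_Ku=A^{-s}((V-V_K)u)$ is bounded, so the Neumann series shows that $u\in L^r$. Then $Vu\in L^{r/p}$ with $r/p>\frac N{2s}$, and therefore $u\in L^\infty$.

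Finally, for $p=\frac{N+2s}{N-2s}$ we have $\frac{N(p-1)}{2s}=r_0$. By \eqref{sob}, the integrability assumption then holds for every $u\in\HH^s$.
\end{proof}

\end{document}
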